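\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Dp}{\mathscr{D}_p}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\defbold}{\textbf}
\newcommand{\divi}{\mathrm{div}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Abelian minimal closed normal subgroups and derived length]{Abelian minimal closed normal subgroups of arbitrary locally compact groups, and the derived length needed to realize them}
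\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reid showed that every topologically characteristically simple abelian group that is locally compact and second-countable is the monolith of a soluble locally compact group of derived length at most $3$. We determine how far this holds without second countability. We describe all topologically characteristically simple locally compact abelian groups, and give complete lists of those that occur in derived length at most $2$ and at most $3$. Among the metrizable ones, $2^{2^{\aleph_0}}$ isomorphism types first occur in derived length $4$, and equally many occur in no soluble group.
\end{abstract}

\maketitle

\section{Introduction}

The \defbold{monolith} of a locally compact group is the intersection of its nontrivial closed normal subgroups. A nontrivial monolith is a minimal closed normal subgroup, and a minimal closed normal subgroup is \defbold{topologically characteristically simple}: it has no proper nontrivial closed subgroup invariant under all its automorphisms. Reid \cite[Theorem~1.1]{Reid} listed the abelian locally compact second-countable (l.c.s.c.) groups with this last property, and realized each as the monolith of a soluble group of derived length at most $3$.

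In this article we drop the countability hypothesis and ask for the best derived length. For a nontrivial locally compact abelian group $A$, let $\mu(A)$ be the least derived length of a soluble locally compact group with a minimal closed normal subgroup isomorphic to $A$, and put $\mu(A)=\infty$ if there is no such group. Requiring $A$ to be the monolith gives the same number (Lemma~\ref{lem:irreducible}). For a prime $p$, let $\Dp$ be the class of nontrivial torsion-free totally disconnected locally compact abelian groups that have a dense divisible subgroup and in which $p^nx\to0$ for every element $x$.

\begin{thm}\label{mainthm}
Let $A$ be a nontrivial locally compact abelian group. Below, $p$ denotes a prime, $n$ a natural number, and $\kappa,\lambda$ arbitrary cardinals.
\begin{enumerate}[(i)]
\item $A$ is topologically characteristically simple if and only if it is the monolith of a locally compact group, if and only if it belongs to some $\Dp$ or is isomorphic to one of
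\[
C_p^{\kappa}\oplus C_p^{(\lambda)};\quad \Rb^n;\quad \Qb^{(\kappa)};\quad \widehat{\Qb}^{\kappa}.
\]
\item $\mu(A)\le3$ if and only if $A$ is isomorphic to one of
\[
C_p^{\kappa}\oplus C_p^{(\lambda)};\quad \Rb^n;\quad \Qb^{(\kappa)};\quad \widehat{\Qb}^{\kappa};\quad \Qb_p(\kappa).
\]
\item $\mu(A)\le2$ if and only if $A$ or its dual is the additive group of a locally compact field, possibly discrete; that is, $A$ is isomorphic to one of
\[
C_p^{\kappa};\quad C_p^{(\kappa)};\quad \Fb_p((t));\quad \Rb;\quad \Rb^2;\quad \Qb^{(\kappa)};\quad \widehat{\Qb}^{\kappa};\quad \Qb_p^n.
\]
\item For every $p$, the class $\Dp$ contains $2^{2^{\aleph_0}}$ pairwise nonisomorphic metrizable groups with $\mu=4$, and $2^{2^{\aleph_0}}$ pairwise nonisomorphic metrizable groups with $\mu=\infty$.
\end{enumerate}
\end{thm}

As in \cite{Reid}, an exponent $\kappa$ indicates a direct product and an exponent $(\kappa)$ a discrete direct sum. The group $\Qb_p(\kappa)$ consists of the elements of $\Qb_p^\kappa$ with only finitely many entries outside $\Zb_p$, and has $\Zb_p^\kappa$ as a compact open subgroup.

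Thus Reid's five families, with their parameters allowed to be uncountable, are exactly the minimal closed normal subgroups of groups of derived length at most $3$. They no longer exhaust the topologically characteristically simple abelian groups, and the realization theorem fails for metrizable groups whatever derived length is allowed. The cardinal in (iv) is the largest possible, since a metrizable member of $\Dp$ is an open subgroup of $\Qb\otimes\Zb_p^\kappa$ for some $\kappa\le\aleph_0$. We do not know whether $4<\mu(A)<\infty$ can occur.

In the second-countable case we obtain the optimal derived length for every group in Reid's theorem.

\begin{cor}\label{cor:lcsc}
Let $A$ be a nontrivial topologically characteristically simple abelian l.c.s.c.\ group that is not of prime order.
\begin{enumerate}[(i)]
\item The least derived length of a soluble l.c.s.c.\ group with monolith $A$ is $3$ if $A$ is $\Qb_p(\aleph_0)$ or $\Rb^n$ with $n\ge3$, and is $2$ otherwise.
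\item Suppose that $A$ is not $\Qb^n$ or $\widehat\Qb^n$ for $n\in\Nb$. The least derived length of a compactly generated soluble l.c.s.c.\ group with monolith $A$ is $2$ if $A$ is $C_p^n$, $\Fb_p((t))$, $\Rb$, $\Rb^2$ or $\Qb_p^n$, and is $3$ otherwise.
\end{enumerate}
\end{cor}

\subsection{Context}

The closest earlier work is \cite{Reid}. In particular, \cite[Proposition~3.11]{Reid} identifies the second-countable members of $\Dp$ as the groups $\Qb_p(\kappa)$ with $\kappa\le\aleph_0$. Before that, Robertson \cite{Robertson} had classified the locally compact abelian groups whose automorphisms are transitive on the nonzero elements. Cornulier \cite{Cornulier} has since developed a structure theory of locally compact modules over compactly generated abelian groups. The lower bounds in Corollary~\ref{cor:lcsc}(ii) fall within the scope of that theory, and for discrete groups they go back to Hall \cite{Hall}. In Theorem~\ref{mainthm} the acting group is subject to no finiteness condition, and in (ii) and (iv) it need not be abelian.

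Part (i) of the theorem is a short extension of Reid's argument. Most of the work goes into the other parts, and concerns $\Dp$. We regard automorphisms of $A\in\Dp$ as operators on a $p$-adic Banach space, and show that every irreducible group of automorphisms contains an element with a nonzero spectral projection of finite rank. If the group is metabelian, the conjugates of this projection commute, and they cut $A$ into a local direct product.

Several of the techniques are borrowed. The proof of Proposition~\ref{prop:unbounded} adapts Hilden's proof of Lomonosov's theorem (see \cite{Michaels}) and the method of leading products used by Shulman and Turovskii \cite{ST}; see \cite{Breuillard} for the joint spectral radius in finite dimensions over ultrametric fields. Lemma~\ref{lem:Riesz} is a variant of the Riesz theory of Serre \cite{Serre}. Proposition~\ref{prop:recognition} combines Mackey's construction of biorthogonal bases \cite{Mackey} with a reduction to countable pieces in the manner of Kaplansky \cite{Kaplansky}. The construction in Section~\ref{sec:rigid} is an elementary instance of the method of eliminating endomorphisms by transfinite recursion; compare \cite{CG}.

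\section{Preliminaries}

\subsection{Notation and standard facts}

Locally compact groups are Hausdorff, and their automorphisms are homeomorphisms. Put $\cf=2^{\aleph_0}$. For a locally compact abelian group $A$, write $\widehat A$ for the dual, $\divi(A)$ for the largest divisible subgroup, $P(A)$ for the union of the compact subgroups, and $P_p(A)=\{x\in A\mid p^nx\to0\}$. The following facts are collected, with no countability assumption, in \cite[Section~2]{Reid}; see also \cite{HR}.

\begin{lem}\label{lem:facts}
Let $A$ be a locally compact abelian group.
\begin{enumerate}[(i)]
\item $A$ has an open subgroup $\Rb^a\oplus K$ with $K$ compact, and $P(A)$ is a closed subgroup.
\item If $A$ is totally disconnected, then $P_p(A)$ is closed and is a topological $\Zb_p$-module.
\item If $A=P_p(A)$ is totally disconnected and torsion-free and $pA$ is dense, then $\divi(A)$ is dense.
\item If $A$ is compact and torsion-free, then $A\cong\widehat\Qb^\kappa\oplus\prod_p\Zb_p^{\kappa_p}$ for some cardinals $\kappa,\kappa_p$.
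\item $A$ is metrizable if and only if $\widehat A$ is $\sigma$-compact, and compact if and only if $\widehat A$ is discrete.
\end{enumerate}
\end{lem}

\subsection{Irreducible groups of automorphisms}

Let $A$ be a nontrivial locally compact abelian group. A subgroup $H\le\Aut(A)$ is \defbold{irreducible} if $\{0\}$ and $A$ are the only closed $H$-invariant subgroups. We write $\Zb[H]$ for the ring of endomorphisms spanned by $H$.

\begin{lem}\label{lem:irreducible}
If $H\le\Aut(A)$ is irreducible and is given the discrete topology, then $A$ is the monolith of $A\rtimes H$. For $d\ge0$, we have $\mu(A)\le d+1$ if and only if $\Aut(A)$ has an irreducible subgroup of derived length at most $d$. Moreover $\mu(A)=\mu(\widehat A)$.
\end{lem}

\begin{proof}
A closed normal subgroup of $A\rtimes H$ not containing $A$ meets $A$ trivially, so centralizes it. As $A$ is its own centralizer, that subgroup is trivial. This proves the first assertion and one direction of the second.

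Suppose $A$ is a minimal closed normal subgroup of a group $G$ of derived length at most $d+1$. The closure of the $d$-th derived subgroup is abelian and normal. It contains $A$ or meets $A$ trivially, and in both cases centralizes $A$. So the image of $G$ in $\Aut(A)$ is irreducible of derived length at most $d$. Finally, by taking annihilators, a group is irreducible on $A$ if and only if it is irreducible on $\widehat A$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $H\le\Aut(A)$ be irreducible, let $K\subseteq A\setminus\{0\}$ be compact and let $O\subseteq A$ be nonempty and open. There is a finite set $R\subseteq\Zb[H]$ such that $Rx$ meets $O$ for all $x\in K$.
\end{lem}

\begin{proof}
For $x\ne0$ the subgroup $\Zb[H]x$ is dense. Hence the open sets $r^{-1}(O)$, for $r\in\Zb[H]$, cover $K$.
\end{proof}

\section{The family $\Dp$}

\subsection{Banach spaces attached to a group in $\Dp$}\label{sec:Banach}

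Until the end of Section~\ref{sec:normal}, fix $A\in\Dp$ and a compact open subgroup $U$. By Lemma~\ref{lem:facts} we can identify $U$ with $\Zb_p^\kappa$ for some $\kappa$. Then $E=\Qb\otimes U$ is the $\Qb_p$-Banach space $\ell^\infty(\kappa)$, with unit ball $U$, and $U\le A\le E$. Norms of nonzero vectors and operators are integer powers of $p$. For subsets of $A$, the words `dense' and `closed' refer to the locally compact topology unless the norm is mentioned. Limits of operators are always taken in norm.

Let $W$ be the space of continuous homomorphisms $A\to\Qb_p$, extended linearly to $E$. Restriction to $U$ identifies $W$ with $c_0(\kappa)$, and $E$ is the Banach dual of $W$. Let
\[
V=\divi(A)=\bigcap_{n\ge0}p^nA.
\]
This is a norm-closed subspace of $E$. As $V$ is dense in $A$, we have $A=U+V$, and $V\cap U$ is dense in $U$. Conversely, if $V_0$ is any subspace of $E$ with $V_0\cap U$ dense in $U$, then $U+V_0$, with $U$ as an open subgroup, belongs to $\Dp$, and its largest divisible subgroup is the norm closure of $V_0$.

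Say that subspaces $V'\le V$ and $W'\le W$ \defbold{norm each other} if every element of norm $1$ in either of them pairs to $1$ with some element of norm $1$ in the other. Since $V\cap U$ is dense in $U$, the spaces $V$ and $W$ norm each other. By the ultrametric inequality, so do any norm-dense subspaces of them.

Operators act on functionals on the right: $fT=f\circ T$. Let $\Lc$ be the Banach algebra of bounded operators $T$ on $E$ with $TV\le V$ and $WT\le W$, and let $\Fc$ be its ideal of operators of finite rank. Every continuous endomorphism of $A$ extends uniquely to an element of $\Lc$. Since $W$ separates the points of $E$ and $V$ separates those of $W$, each $T\in\Fc$ satisfies $TE=TV$ and is a finite sum of operators
\[
v\otimes f\colon x\mapsto f(x)v\qquad(v\in V,\ f\in W).
\]
These operators restrict to continuous endomorphisms of $A$. For $H\le\Aut(A)$, write $\Qb_p[H]$ for the span of $H$ in $\Lc$.

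A \defbold{frame} is a family $(v_j,f_j)_{j\in J}$ in $V\times W$ with $\|v_j\|=\|f_j\|=1$ and $f_i(v_j)=\delta_{ij}$. The \defbold{projection} of a finite frame is the idempotent $\sum_j v_j\otimes f_j$, which has norm at most $1$.

\begin{lem}\label{lem:frames}\
\begin{enumerate}[(i)]
\item Suppose $V'$ and $W'$ norm each other, and let $v\in V'$ and $f\in W'$. Every finite frame in $V'\times W'$ extends to a finite frame in $V'\times W'$ with $v$ in the span of its vectors and $f$ in the span of its functionals.
\item If the vectors and functionals of a frame $(v_j,f_j)_{j\in J}$ span norm-dense subspaces of $V$ and $W$, then $A\cong\Qb_p(|J|)$.
\item Given finitely many continuous endomorphisms $T$ of $A$, there is $\Pi\in\Fc$ with $\|\Pi\|\le1$ such that $\|(1-\Pi)T\|\le1$ and $\|T(1-\Pi)\|\le1$ for all of them.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Pi$ be the projection of the frame. If $(1-\Pi)v\ne0$, rescale it to a vector $v'$ of norm $1$, choose $f'\in W'$ of norm $1$ with $f'(v')=1$, and adjoin $(v',f'(1-\Pi))$. Then treat $f$ symmetrically.

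(ii) Evaluation at the $v_j$ gives $\|\sum c_jf_j\|=\max|c_j|$. So $(f_j)$ is an orthonormal basis of $W$, and $x\mapsto(f_j(x))_j$ is an isometry of $E$ onto $\ell^\infty(J)$. It maps $U$ continuously and bijectively, hence homeomorphically, onto $\Zb_p^J$. It maps $V$ onto $c_0(J)$, and therefore $A$ onto $\Zb_p^J+c_0(J)=\Qb_p(|J|)$.

(iii) Each $TU$ is compact, so all of them lie in $U+V_1$ for some finite-dimensional $V_1\le V$. Take a finite frame whose vectors span a space containing $V_1$, with projection $\Pi_1$. Then $\|(1-\Pi_1)T\|\le1$. Extend the frame until the span of its functionals contains each of the finite-dimensional spaces $W\Pi_1T$, and let $\Pi$ be the new projection. We still have $\|(1-\Pi)T\|\le1$, and $T(1-\Pi)=(1-\Pi_1)T(1-\Pi)$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $H\le\Aut(A)$ be irreducible. Then every nonzero $H$-invariant subspace of $V$ or of $W$ is norm-dense in that space. In particular, a nontrivial normal subgroup of $H$ fixes no nonzero element of $V$ or $W$.
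\end{lem}

\begin{proof}
A nonzero invariant subspace $V'\le V$ is dense in $A$, so $V\le V'+U$. Multiplying by $p^n$ gives $V\le V'+p^nU$ for all $n$. If $W'\le W$ is nonzero and invariant, its annihilator in $A$ is a proper closed invariant subgroup, so is zero. As $E/A$ is torsion, its annihilator in $E$ is zero too. Hence $W'$ is norm-dense, by the Hahn--Banach theorem over $\Qb_p$ \cite{Ingleton}. For the last assertion, consider the fixed subspaces of the normal subgroup.
\end{proof}

\subsection{Recognizing the groups $\Qb_p(\kappa)$}

\begin{prop}\label{prop:recognition}
Let $H\le\Aut(A)$ be irreducible and let $N$ be an abelian normal subgroup of $H$. If the closure of $\Qb_p[N]$ contains a nonzero idempotent of finite rank, then $A\cong\Qb_p(\kappa)$ for some cardinal $\kappa$.
\end{prop}

\begin{proof}
Let $(e_i)_{i\in I}$ be the minimal nonzero idempotents of finite rank in the commutative algebra $\ol{\Qb_p[N]}$. This family is nonempty, pairwise orthogonal, and permuted by $H$. For $S\subseteq I$ put
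\[
V_S=\bigoplus_{i\in S}e_iE,\qquad W_S=\bigoplus_{i\in S}We_i,
\]
the sums being algebraic. By Lemma~\ref{lem:dense}, $V_I$ and $W_I$ are norm-dense in $V$ and $W$, so they norm each other. The sum $e_S=\sum_{i\in S}e_i$ makes sense on $V_I$ and on $W_I$. Call $S$ \emph{good} if $e_S$ has norm at most $1$ on $V_I$, or equivalently on $W_I$. For good $S$, the spaces $V_S$ and $W_S$ norm each other.

The good sets are closed under complements, by the ultrametric inequality; under finite intersections, as $e_{S\cap S'}=e_Se_{S'}$; and under directed unions, as vectors in $V_I$ have finite support. Hence they are closed under arbitrary unions and intersections.

Each $i\in I$ lies in a countable good set. Indeed, put $S_0=\{i\}$. If $S_n$ is countable, then $V_{S_n}$ is norm-separable, so countably many functionals $f\in W_I$ of norm $1$ suffice to attain $|f(v)|=\|v\|$ for every $v\in V_{S_n}$. Choose a countable $S_{n+1}\supseteq S_n$ such that these functionals lie in $W_{S_{n+1}}$, and put $S=\bigcup_nS_n$. Given $v\in V_I$, there is now $f\in W_S$ of norm $1$ with
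\[
\|e_Sv\|=|f(e_Sv)|=|f(v)|\le\|v\|.
\]

It follows that the minimal nonempty good sets are countable and partition $I$. For each such set $S$, the spaces $V_S$ and $W_S$ have countable dimension, so repeated use of Lemma~\ref{lem:frames}(i) gives a frame in $V_S\times W_S$ spanning both. Since $W_S$ annihilates $V_{S'}$ when $S\cap S'=\emptyset$, the union of these frames is a frame. Lemma~\ref{lem:frames}(ii) applies to it.
\end{proof}

\subsection{Automorphisms with unbounded powers}

Call $T\in\Lc$ \defbold{power-bounded} if $\sup_{n\ge0}\|T^n\|<\infty$. Eigenvalues are taken in an algebraic closure of $\Qb_p$. The next lemma is our source of idempotents. By Lemma~\ref{lem:frames}(iii), it applies to every automorphism of $A$.

\begin{lem}\label{lem:Riesz}
Let $T=S+F$, where $S\in\Lc$, $\|S\|\le1$ and $F\in\Fc$. There is an idempotent $P$ of finite rank in the closure of $\Qb_p[T]$ such that $T(1-P)$ is power-bounded and all eigenvalues of $T$ on $PE$ have absolute value greater than $1$. In particular, $P\ne0$ if $T$ is not power-bounded.
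\end{lem}

\begin{proof}
Write $F=\alpha\beta$ with bounded linear maps $\beta\colon E\to\Qb_p^d$ and $\alpha\colon\Qb_p^d\to E$. The formal power series $R=(1-zS)^{-1}$ has bounded coefficients, and
\[
(1-zT)^{-1}=R+zR\alpha(1-z\beta R\alpha)^{-1}\beta R.
\]
Products of series with bounded coefficients have bounded coefficients. So $\Delta(z)=\det(1-z\beta R\alpha)$ has bounded coefficients, and by Cramer's rule so does $\Delta(z)(1-zT)^{-1}$. As $\Delta(0)=1$, Weierstrass preparation expresses $\Delta$ as a unit of $\Zb_p[[z]]$ times a polynomial $q\in\Qb_p[z]$ with $q(0)=1$ whose roots have absolute value less than $1$. Let $e=\deg q$ and $Q(X)=X^eq(1/X)$. Then $Q$ is monic, its roots have absolute value greater than $1$, and the coefficient of $z^{n+e}$ in $q(z)(1-zT)^{-1}$ is $T^nQ(T)$. Hence
\begin{equation}\label{eq:bounded}
\sup_{n\ge0}\|T^nQ(T)\|<\infty.
\end{equation}
If $e=0$, take $P=0$. Otherwise let $b_n$ be the polynomial of degree less than $e$ with $X^nb_n\equiv1\pmod Q$. The condition on the roots gives $b_n\to0$. We have $b_0=1$ and $Xb_{n+1}-b_n=c_nQ$ for scalars $c_n\to0$. By \eqref{eq:bounded}, the limit
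\[
P=\lim_{n}T^nb_n(T)=1+\sum_{n\ge0}c_nT^nQ(T)
\]
exists. The first expression gives $Q(T)P=0$. The second then gives $(P-1)P=0$, and shows that the operators $T^k(1-P)$ are bounded uniformly in $k\ge0$. Finally, $T^nb_n(T)-S^nb_n(S)$ has finite rank and tends to $P$. An operator at distance less than $1$ from $P$ is injective on $PE$, so $P$ has finite rank.
\end{proof}

\begin{prop}\label{prop:unbounded}
Every irreducible subgroup $H$ of $\Aut(A)$ has an element that is not power-bounded.
\end{prop}

\begin{proof}
\emph{Step 1: the norms of products from a finite subset of $H$ grow exponentially.}

Take $x_0\in V\setminus U$ and apply Lemma~\ref{lem:finite} with $K=x_0+U$ and $O=p^{-1}x_0+U$. For each $x\in K$ there is then $r\in R$ with $prx\in K$. Iterating, for each $n$ we find a product $\rho$ of $n$ elements of $R$ with $p^n\rho x_0\in K$. All elements of $K$ have the same norm, so $\|\rho\|\ge p^n$. Choose a finite $\Sigma\subseteq H$ whose $\Zb$-span contains $R$. By the ultrametric inequality,
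\[
a_n:=\max\{\|h\|\mid h\in\Sigma^n\}\ge p^n.
\]
Write $a_n=p^{m_n}$, choose $h_n\in\Sigma^n$ of norm $a_n$, and put $T_n=p^{m_n}h_n$. Thus $m_n\ge n$ and $\|T_n\|=1$.

\emph{Step 2: a subsequence of $(T_n)$ converges.}

Put $\theta=\sqrt p$. As $a_n/\theta^n\to\infty$, there are infinitely many $n$ such that $a_{n-k}\le\theta^{-k}a_n$ for all $0\le k\le n$. We consider only such $n$. Fix $k$ and take $\Pi$ as in Lemma~\ref{lem:frames}(iii) for the set $\Sigma^k$. For $n\ge k$, splitting off the first or last $k$ factors of $h_n$ shows that $(1-\Pi)T_n$ and $T_n(1-\Pi)$ have norm at most $a_{n-k}/a_n$. Therefore
\[
\|T_n-\Pi T_n\Pi\|\le\theta^{-k}.
\]
The operators $\Pi T_n\Pi$ lie in the unit ball of the finite-dimensional space $\Pi\Lc\Pi$. Since $k$ is arbitrary, our sequence is totally bounded. Pass to a subsequence with limit $T\in\ol{\Qb_p[H]}$; then $\|T\|=1$.

\emph{Step 3: $T$ has finite rank.}

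The function $h\mapsto|hU+U:U|$ is submultiplicative on $\Aut(A)$, so $|h_nU+U:U|\le p^{cn}$ for some constant $c$. Suppose $x_1,\dots,x_r\in U$ have linearly independent images under $T$. There is $j\ge0$ such that
\[
\Big\|T\sum_i\lambda_ix_i\Big\|\ge p^{-j}\max_i|\lambda_i|\qquad(\lambda_i\in\Qb_p),
\]
and the same holds for $T_n$ once $\|T_n-T\|<p^{-j}$. For large $n$, the elements $h_n\sum_i\lambda_ix_i$ with integers $0\le\lambda_i<p^{m_n-j}$ are therefore distinct modulo $U$. Hence $r(n-j)\le r(m_n-j)\le cn$, and so $r\le c$.

\emph{Step 4: $Th$ is not nilpotent for some $h\in H$.}

Take $0\ne x\in TE$. By Lemma~\ref{lem:dense}, $\Qb_p[H]x$ is norm-dense in $V$, so $T$ maps it onto the finite-dimensional space $TV=TE$. Thus $Tsx=x$ for some $s\in\Qb_p[H]$. As $Ts$ has finite rank and is not nilpotent, and the characteristic is zero, some positive power of $Ts$ has nonzero trace. So the continuous linear functional $s'\mapsto\tr(Ts')$ is nonzero on $\ol{\Qb_p[H]}$. Hence $\tr(Th)\ne0$ for some $h\in H$.

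\emph{Step 5: $h_nh$ is not power-bounded for large $n$.}

By the Fitting decomposition, there are a power $Y=(Th)^l$ with $l\ge1$, a nonzero idempotent $\Pi_0\in\Fc$ and $\varepsilon>0$ such that $Y=Y\Pi_0=\Pi_0Y$ and $\|Yy\|\ge\varepsilon\|y\|$ for $y\in\Pi_0E$. Put $Y_n=(T_nh)^l$, and take $n$ with $\|Y_n-Y\|\,\|\Pi_0\|<\varepsilon$ and $\varepsilon p^{lm_n}>1$. If $\|(1-\Pi_0)x\|\le\|\Pi_0x\|$, then
\[
\|(1-\Pi_0)Y_nx\|\le\varepsilon\|\Pi_0x\|\le\|\Pi_0Y_nx\|.
\]
Iterating from a nonzero $x\in\Pi_0E$ gives $\|\Pi_0\|\,\|Y_n^k\|\ge\varepsilon^k$ for all $k$. That is,
\[
\|\Pi_0\|\,\|(h_nh)^{lk}\|\ge(\varepsilon p^{lm_n})^k,
\]
which tends to infinity with $k$.
\end{proof}

\subsection{Abelian normal subgroups of irreducible groups}\label{sec:normal}

\begin{lem}\label{lem:invariant}
Suppose $g\in\Aut(A)$ is not power-bounded and normalizes an abelian subgroup $N\le\Aut(A)$. Then $V$ or $W$ has a nonzero finite-dimensional subspace invariant under $\grp{N,g}$.
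\end{lem}

\begin{proof}
Let $P_+\ne0$ and $P_-$ be the idempotents of Lemma~\ref{lem:Riesz} for $g$ and $g^{-1}$. They commute, and $P_+P_-=0$ by comparing eigenvalues. Put $P_0=1-P_+-P_-$. Choose a positive power $\gamma$ of $g$ whose eigenvalues on $(P_++P_-)E$ have absolute values in $p^\Zb$. Grouping primary components, write $P_++P_-=\sum_{i\ne0}P_i$, where the $P_i\in\Fc$ are orthogonal idempotents commuting with $g$, almost all zero, and the eigenvalues of $\gamma$ on $P_iE$ have absolute value $p^i$. Put
\[
u=\gamma\sum_{i\in\Zb}p^iP_i.
\]
The set $\{u^n\mid n\in\Zb\}$ is bounded. On $P_0E$ this holds by Lemma~\ref{lem:Riesz}. On each other $P_iE$ it holds because the characteristic polynomial of $u$ lies in $\Zb_p[X]$ and has unit constant term.

It suffices to find, for some $j\ne0$, a nonzero element of $P_jE$ or $WP_j$ whose $N$-orbit has finite-dimensional span. Indeed, such elements form a $g$-invariant subspace of $P_jE$ or $WP_j$, and its $N$-translates span the required space.

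For $a\in N$ put $a_k=\sum_iP_{i+k}aP_i$. Then
\begin{equation}\label{eq:graded}
\gamma^na\gamma^{-n}=\sum_kp^{-nk}u^na_ku^{-n}.
\end{equation}
If $a_k=0$ for all $a\in N$ and $k>0$, let $j>0$ be largest with $P_j\ne0$. Then $P_ja=P_jaP_j$ for $a\in N$, so $WP_j$ is $N$-invariant and we are done.

Otherwise, fix $a\in N$ for which the largest $k$ with $a_k\ne0$ is positive. The operators $X_n=u^na_ku^{-n}$ all have the same finite rank $r$. By \eqref{eq:graded}, $p^{nk}\gamma^na\gamma^{-n}-X_n\to0$ as $n\to\infty$. Since $\gamma^na\gamma^{-n}\in N$, it follows that
\[
bX_n-X_nb\to0\qquad(b\in N).
\]

Suppose that $P_ja_k\ne0$ for some $j\ne0$. Choose $y\in P_{j-k}E$ with $a_ky\ne0$. The vectors $X_nu^ny=u^na_ky$ lie in the finite-dimensional space $P_jE$, and their norms are bounded above and away from zero. Along a subsequence they converge in norm to some $0\ne x\in P_jE$. Along this subsequence, $bx=\lim X_nbu^ny$ for all $b\in N$. So any $r+1$ vectors of the orbit $Nx$ form a limit of linearly dependent tuples, and are themselves linearly dependent.

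In the remaining case $a_k=P_0aP_{-k}$. Choose $f\in W$ with $fa_k\ne0$. A subsequence of $fu^{-n}X_n=fa_ku^{-n}$ converges to some $0\ne\phi\in WP_{-k}$. Now $\phi b=\lim fu^{-n}bX_n$ for all $b\in N$, and again the orbit spans a space of dimension at most $r$.
\end{proof}

\begin{thm}\label{thm:metabelian}
Let $A\in\Dp$ and let $H\le\Aut(A)$ be irreducible. If $H$ is metabelian, then $A\cong\Qb_p(\kappa)$ for some cardinal $\kappa$. If $H$ is abelian, then $\kappa$ is finite.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:unbounded}, some $g\in H$ is not power-bounded. Put $N=[H,H]$. By Lemma~\ref{lem:invariant}, $V$ or $W$ contains a finite-dimensional simple $\grp{N,g}$-module $F$ over $\Qb_p$. By Clifford's theorem $N$ acts semisimply on $F$, so the algebra of operators on $F$ spanned by $N$ is a finite product of finite field extensions of $\Qb_p$. Such an algebra has finitely many $\Qb_p$-automorphisms, so $g^k$ centralizes it for some $k\ge1$.

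The group $M=\grp{g^k}N$ is normal in $H$, and $[M,M]$ fixes $F$ pointwise. By Lemma~\ref{lem:dense}, $M$ is abelian. Since $g^k$ is not power-bounded, Lemma~\ref{lem:Riesz} gives a nonzero idempotent $P$ of finite rank in $\ol{\Qb_p[M]}$. Hence $A\cong\Qb_p(\kappa)$ by Proposition~\ref{prop:recognition}. If $H$ is abelian, then $PE$ is $H$-invariant, so $V=PE$ is finite-dimensional by Lemma~\ref{lem:dense}, and $\kappa$ is finite.
\end{proof}

\subsection{Groups that require derived length $4$}

The following observation lets us count isomorphism types in both of our constructions.

\begin{lem}\label{lem:count}
Let $U$ be a torsion-free metrizable abelian pro-$p$ group. Among the groups $A$ with $U\le A\le\Qb\otimes U$, topologized so that $U$ is open, each isomorphism class has at most $\cf$ members.
\end{lem}

\begin{proof}
Fix $A$. An isomorphism $A\to A'$ maps some open subgroup $U_0$ of $U$ into $U$. As $A/U_0$ is torsion, the restriction to $U_0$ determines the isomorphism and hence $A'$. There are countably many choices of $U_0$, each with at most $\cf$ continuous maps to $U$.
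\end{proof}

The first construction uses Lipschitz functions. Let $X=\Zb^{(\Zb)}$. For $0\ne x\in X$ put $|x|=p^{-n}$, where $n$ is least with $x_n\ne0$, and put $|0|=0$. Then $|x-y|$ is an ultrametric on $X$. The shift $(tx)_i=x_{i-1}$ satisfies $|tx|=|x|/p$. Define
\[
U^+=\{\phi\colon X\to\Qb_p\mid |\phi(x)-\phi(y)|\le|x-y|\text{ for all }x,y\},\qquad U=\{\phi\in U^+\mid\phi(0)\in\Zb_p\},
\]
with the topology of pointwise convergence. Then $U$ is open in $U^+$, and is a closed subgroup of a countable product of copies of $\Zb_p$. The space $E=\Qb\otimes U$ consists of all Lipschitz functions $X\to\Qb_p$.

For $x\in X$, $n\in\Zb$ and $Y\subseteq\Zb$, put
\[
C(x,n,Y)=\{y\in X\mid y_i=x_i\text{ for all }i<n,\ y_n\in Y\}.
\]
This set has diameter at most $p^{-n}$ and lies at distance at least $p^{-n}$ from its complement. In particular its indicator function lies in $p^{-n}U^+$.

Let $\Ic$ be a translation-invariant ideal of subsets of $\Zb$ that contains an infinite set, and hence all finite sets. A \defbold{cell} is a set $C(x,n,Y)$ with $Y\in\Ic$. The cells are closed under finite intersections, and are permuted by $t$ and by the translations of $X$. Let $V_\Ic\le E$ be the algebra spanned by the constants and the indicator functions $1_C$ of cells. Put $A_\Ic=U+V_\Ic$, with $U$ open; it has $U^+$ as an open subgroup.

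\begin{prop}\label{prop:four}
The group $A_\Ic$ is a metrizable member of $\Dp$, and $\mu(A_\Ic)=4$. As $\Ic$ varies, $2^\cf$ isomorphism types occur.
\end{prop}

\begin{proof}
To see that $A_\Ic\in\Dp$, we show that any $\phi\in U$ agrees on any finite set $F\ni0$ with some $\psi\in V_\Ic\cap U$. For $F=\{0\}$ use a constant. Suppose $\psi$ works for $F$, and let $y\notin F$ be at distance $p^{-n}$ from $F$. Then $|\phi(y)-\psi(y)|\le p^{-n}$, and the cell $C=C(y,n,\{y_n\})$ misses $F$. So $\psi+(\phi(y)-\psi(y))1_C$ works for $F\cup\{y\}$.

The translations of $X$, and the operator
\[
(g\phi)(x)=p^{-1}\phi(tx),
\]
preserve $V_\Ic$ and restrict to automorphisms of $U^+$. Hence they are automorphisms of $A_\Ic$. Given a cell $C$, a point $c\in C$ and $\phi\in U^+$, write
\[
1_C\phi=\phi(c)1_C+1_C\cdot(\phi-\phi(c)).
\]
The first term lies in $V_\Ic$. The second lies in $U^+$, because the diameter of $C$ is at most its distance from its complement. Both depend continuously on $\phi$. As $V_\Ic$ is an algebra, multiplication by $1_C$ is thus a continuous endomorphism of $A_\Ic$. So multiplication by $1-2\cdot1_C$ is an automorphism $m_C$, equal to its own inverse.

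Let $H$ be generated by the $m_C$, the translations and $g$. The $m_C$ generate an abelian normal subgroup, and $g$ normalizes the group of translations, so $H$ has derived length at most $3$. Let $B$ be a nonzero closed $H$-invariant subgroup. After translating an element and multiplying by a power of $p$, we find $\phi\in B\cap U$ with $\phi(0)\ne0$. The functions $p^ng^n\phi=\phi\circ t^n$ lie in $B\cap U$ and converge to the constant $\phi(0)$. As $g$ multiplies constants by $p^{-1}$, all constants $\lambda$ lie in $B$. So do the functions $\lambda-m_C\lambda=2\lambda1_C$. Thus $B$ contains the dense subgroup $V_\Ic$. We conclude that $H$ is irreducible, so $\mu(A_\Ic)\le4$.

Identify $\Zb$ with the set of points of $X$ supported at the index $0$. Functions in $U$ take values in $\Zb_p$ on this set. For $Y\subseteq\Zb$, the function $\phi_Y=p^{-1}1_{C(0,0,Y)}$ restricts to $p^{-1}1_Y$, so the $\phi_Y$ are distinct modulo $U$. Since $\Ic$ is uncountable, $A_\Ic$ is not $\sigma$-compact. But $\Qb_p(\kappa)$ is $\sigma$-compact whenever it is metrizable. By Theorem~\ref{thm:metabelian} and Lemma~\ref{lem:irreducible}, $\mu(A_\Ic)=4$.

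Finally, let $Y_0=\{2^n\mid n\in\Nb\}$ and let $\omega$ be one of the $2^\cf$ nonprincipal ultrafilters on $Y_0$. Let $\Ic$ be the ideal generated by the translates of those subsets of $Y_0$ that are not in $\omega$. It contains infinite sets, and all its members have density zero. As $Y_0\cap(Y_0+m)$ is finite for $m\ne0$, a set $Y\subseteq Y_0$ lies in $\Ic$ if and only if $Y\notin\omega$. On $\Zb$, every function in $A_\Ic$ is constant modulo $\Zb_p$ outside a member of $\Ic$. Hence, for $Y\subseteq Y_0$, if $\phi_Y\in A_\Ic$ then $Y$ or $\Zb\setminus Y$ lies in $\Ic$, and the latter is impossible by density. Therefore
\[
\omega=\{Y\subseteq Y_0\mid\phi_Y\notin A_\Ic\}.
\]
So we have $2^\cf$ distinct subgroups of $E$, and Lemma~\ref{lem:count} completes the proof.
\end{proof}

\subsection{Groups that occur in no soluble group}\label{sec:rigid}

\begin{lem}\label{lem:rigid}
There are $2^\cf$ uncountable subspaces $D$ with $\Fb_p^{(\Nb)}\le D\le\Fb_p^\Nb$ such that every continuous endomorphism of $\Fb_p^\Nb$ mapping $D$ into itself is the sum of a scalar and an endomorphism of finite rank.
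\end{lem}

\begin{proof}
List as $(T_\alpha)_{\alpha<\cf}$ the continuous endomorphisms that are not of this form. We choose $x_\alpha,y_\alpha$ recursively so that the vectors $x_\alpha,T_\alpha x_\alpha,y_\alpha$, for all $\alpha<\cf$, are linearly independent modulo $\Fb_p^{(\Nb)}$.

At stage $\alpha$, the span $S$ of $\Fb_p^{(\Nb)}$ and the earlier vectors has cardinality less than $\cf$. For $(a,b)\in\Fb_p^2\setminus\{0\}$, the image of $a+bT_\alpha$ is an infinite compact group, so has cardinality $\cf$. Hence $(a+bT_\alpha)^{-1}(S)$ has infinite index. No group is a finite union of subgroups of infinite index \cite{Neumann}, so we can choose $x_\alpha$ outside all these subgroups. Then choose $y_\alpha$ outside the span of $S$, $x_\alpha$ and $T_\alpha x_\alpha$.

For $Z\subseteq\cf$, let $D_Z$ be spanned by $\Fb_p^{(\Nb)}$, all the $x_\alpha$, and the $y_\alpha$ with $\alpha\in Z$. These spaces are distinct, and each contains every $x_\alpha$ and no $T_\alpha x_\alpha$.
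\end{proof}

\begin{prop}\label{prop:infinite}
There are $2^\cf$ pairwise nonisomorphic metrizable groups $A\in\Dp$ with $\mu(A)=\infty$.
\end{prop}

\begin{proof}
Let $U=\Zb_p^\Nb$ and take $D\le U/pU$ as in Lemma~\ref{lem:rigid}. Extend the standard basis of $\Fb_p^{(\Nb)}$ to a basis of $D$, and lift it to $U$, lifting standard vectors to standard vectors. The lifts are orthonormal, being independent modulo $p$. Let $V_0$ be their $\Qb_p$-span, and put $A=U+V_0$. Then $A\in\Dp$, and we use the notation of Section~\ref{sec:Banach}. Since $V$ is the norm closure of $V_0$, the image of $V\cap U$ in $U/pU$ is $D$. Thus different $D$ give different $A$, and there are $2^\cf$ isomorphism types by Lemma~\ref{lem:count}. Also $A$ is metrizable and $A/U$ is uncountable, so $A$ is not isomorphic to any $\Qb_p(\kappa)$.

We claim that $\Lc=\Qb_p+\ol\Fc$. An operator $T\in\Lc$ with $\|T\|\le1$ is continuous on $U$, as $WT\le W$. It induces a continuous endomorphism of $U/pU$ mapping $D$ into itself. So for some $\lambda\in\Zb$, the reduction of $T-\lambda$ has finite image. This image is contained in $D$, because $D$ is dense and invariant. The reduction therefore lifts to a finite sum $F$ of operators $v\otimes f$ with $v\in V\cap U$, $f\in W$ and $\|f\|\le1$. Hence $T=\lambda+F+pT'$ with $T'\in\Lc$ and $\|T'\|\le1$. Iterating proves the claim.

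Suppose $H\le\Aut(A)$ is soluble and irreducible. By Theorem~\ref{thm:metabelian} it is not abelian, so the last nontrivial term $N$ of its derived series lies in $[H,H]$. Since $\Lc/\ol\Fc$ is commutative, $N\subseteq1+\ol\Fc$. By Proposition~\ref{prop:unbounded} and Lemma~\ref{lem:invariant}, $V$ or $W$ contains a finite-dimensional simple $N$-module over $\Qb_p$. By Lemma~\ref{lem:dense}, some $a\in N$ acts nontrivially on this module, and then $a-1$ is invertible on it by Schur's lemma. So $T=p^{-k}(a-1)$ is not power-bounded for large $k$. As $T\in\ol\Fc$, Lemma~\ref{lem:Riesz} applies, and gives a nonzero idempotent of finite rank in $\ol{\Qb_p[N]}$. Proposition~\ref{prop:recognition} now yields $A\cong\Qb_p(\kappa)$, a contradiction. Hence $\mu(A)=\infty$ by Lemma~\ref{lem:irreducible}.
\end{proof}

\section{The classification by derived length}

Two ingredients remain: the constructions in derived length at most $3$, and an obstruction for groups of prime exponent.

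\begin{lem}\label{lem:realize}
The nontrivial groups listed in Theorem~\ref{mainthm}(iii) have $\mu\le2$, and those listed in Theorem~\ref{mainthm}(ii) have $\mu\le3$.
\end{lem}

\begin{proof}
For a locally compact field $\Kb$, the abelian group $\Kb^*$ is irreducible on $\Kb$. The prime fields have extensions of every degree, finite or infinite. The additive groups of the nondiscrete locally compact fields are the self-dual groups $\Rb$, $\Rb^2$, $\Qb_p^n$ and $\Fb_p((t))$. This shows that the two descriptions in Theorem~\ref{mainthm}(iii) agree, and with Lemma~\ref{lem:irreducible} it proves the first assertion.

For the second we use wreath products, as in \cite[Section~3]{Reid}. Suppose $|\Kb|>2$, let $X$ be an abelian group, and let $O$ be an open additive subgroup of $\Kb$, compact if $X$ is infinite. Let $A$ consist of the elements of $\Kb^X$ with almost all entries in $O$, with $O^X$ as an open subgroup. The metabelian group $(\Kb^*)^{(X)}\rtimes X$ acts on $A$ by scaling and translating the coordinates. By scaling one coordinate and subtracting, we see that a nonzero invariant subgroup contains a nonzero element supported at one point. It then contains all elements of finite support, so is dense. Hence $\mu(A)\le3$.

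This covers $\Rb^n$ and $\Qb_p(\kappa)$. For $C_p^\kappa\oplus C_p^{(\lambda)}$, we may assume both cardinals are infinite, as otherwise the group is compact or discrete and the first assertion applies. By duality we may also assume $\kappa\le\lambda$. Take $|X|=\kappa$, let $\Kb$ be a discrete field of characteristic $p$ and cardinality $\lambda$, and let $O=\Fb_p$. Then $A\cong C_p^\kappa\oplus C_p^{(\lambda)}$.
\end{proof}

\begin{lem}\label{lem:exponent}
Let $A$ be a locally compact abelian group of exponent $p$ that is neither compact nor discrete. If $\Aut(A)$ has an abelian irreducible subgroup $H$, then $A$ is second-countable.
\end{lem}

\begin{proof}
Let $U$ be a compact open subgroup; it has infinite index. Fix a coset $K\ne U$ and distinct cosets $O_1,O_2,\dots$ of $U$. By Lemma~\ref{lem:finite}, there is a countable subgroup $H_0\le H$ such that $\Zb[H_0]x$ meets every $O_n$ whenever $x\in K$. Let $B$ be the subgroup of those $x\in A$ for which $\Zb[H_0]x$ has compact closure. It is $H$-invariant because $H$ is abelian, and it misses the open set $K$. So $B=\{0\}$. In particular $\bigcap_{h\in H_0}hU=\{0\}$, and $A$ is metrizable. The same argument applies to $\widehat A$, so $A$ is also $\sigma$-compact.
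\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
(i) The first equivalence follows from Lemma~\ref{lem:irreducible} with $H=\Aut(A)$. The four displayed families are topologically characteristically simple by Lemma~\ref{lem:realize}. Now let $A\in\Dp$, and let $B$ be a closed characteristic subgroup containing some $x\ne0$. Choose $f\in W$ with $f(x)=1$, and let $v\in V$. If $c\in\Qb_p$ and $1+cf(v)\ne0$, then $1+c\,v\otimes f$ is an automorphism of $A$, with an inverse of the same form. Hence $cv\in B$ for all but at most one $c$. So $B$ contains $V$, and $B=A$.

For the converse we follow the case division of \cite[Section~4]{Reid}. Let $A$ be topologically characteristically simple. If $A$ has an element of prime order $p$, then it has exponent $p$. A compact open subgroup is then some $C_p^\kappa$, by duality, and any vector space complement to it is discrete. So $A\cong C_p^\kappa\oplus C_p^{(\lambda)}$.

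Otherwise $A$ is torsion-free and $pA$ is dense for every $p$. Moreover, $A$ is connected or totally disconnected, and $P(A)$ is $\{0\}$ or $A$. We apply Lemma~\ref{lem:facts}. If $A$ is connected, then it is $\Rb^n$, or it is compact and hence some $\widehat\Qb^\kappa$. If $A$ is totally disconnected and $P(A)=\{0\}$, then $A$ is discrete and divisible, so is some $\Qb^{(\kappa)}$. In the last case $A$ contains a copy of $\Zb_p$ for some $p$. Then $P_p(A)=A$, and so $A\in\Dp$.

(ii) Combine (i), Theorem~\ref{thm:metabelian} and Lemmas~\ref{lem:irreducible} and~\ref{lem:realize}.

(iii) One direction is Lemma~\ref{lem:realize}. For the other, suppose $\Aut(A)$ has an abelian irreducible subgroup, and consider the cases in (i). If $A\in\Dp$, then $A\cong\Qb_p^n$ by Theorem~\ref{thm:metabelian}. If $A=\Rb^n$, then $n\le2$, because commuting real matrices have a common invariant subspace of dimension $1$ or $2$. If $A$ has exponent $p$, then by Lemma~\ref{lem:exponent} it is compact, discrete, or isomorphic to $C_p^{\aleph_0}\oplus C_p^{(\aleph_0)}\cong\Fb_p((t))$. The remaining groups in (i) are on the list.

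(iv) This is Propositions~\ref{prop:four} and~\ref{prop:infinite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lcsc}]
Derived length $1$ is excluded, since only the groups $C_p$ have no proper nontrivial closed subgroups. Derived length at most $3$ is attained in both parts by \cite[Theorem~1.1]{Reid}. The cases of derived length $2$ are realized by $\Kb\rtimes\Kb^*$ for a second-countable locally compact field $\Kb$, or by $\widehat\Kb\rtimes\Kb^*$ for a countable field $\Kb$. Here $\Kb^*$ has its usual topology, so $\Kb\rtimes\Kb^*$ is compactly generated when $\Kb$ is finite or nondiscrete.

By Theorem~\ref{mainthm}(iii), it remains to show that a compact or discrete minimal closed normal subgroup $A$ of a compactly generated metabelian group $G$ is finite. Let $D$ be whichever of $A$ and $\widehat A$ is discrete. Then $G$ acts continuously and irreducibly on $D$, with abelian image $H$. The stabilizer of a nonzero element is open and acts trivially on $D$, so $H$ is finitely generated. The simple $\Zb[H]$-module $D$ is thus the additive group of a field that is finitely generated as a ring, and such a field is finite.
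\end{proof}

\end{document}
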